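\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\Dom}{\mathcal{D}}

\begin{document}

\title{On the inclusion of spectra under amenable coverings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polymerakis proved that, under an infinite sheeted amenable Riemannian covering, the spectrum of an essentially self-adjoint differential operator lies in the essential spectrum of every self-adjoint extension of its lift. We give a short proof of this theorem in its full generality, and of its versions for non-symmetric operators and for Friedrichs extensions. We split a test section on the base into finitely many pieces and copy each piece to a F\o{}lner set of sheets. Copying commutes with the operator, and it preserves inner products in the limit by dominated convergence.
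\end{abstract}

\section{Introduction}

Under a finite sheeted Riemannian covering, approximate eigensections of a differential operator lift to approximate eigensections. When there are infinitely many sheets, the lifts are no longer square-integrable, and the relation between the two spectra depends on the amenability of the covering.

Brooks \cite{Br1,Br2} showed that a normal amenable covering of a complete manifold of finite topological type does not change the bottom of the spectrum of the Laplacian. B\'erard and Castillon \cite{BC} treated Schr\"odinger operators and non-normal coverings, and Ballmann, Matthiesen and Polymerakis \cite{BMP} removed the assumptions on the base. Polymerakis \cite{P} then passed from the bottom to the whole spectrum, for general differential operators with boundary conditions. The purpose of this paper is to simplify the proof of his result.

The setting is that of \cite{P}. Let $p\colon M_2\to M_1$ be a Riemannian covering of connected manifolds, which may be incomplete and may have smooth boundary. Let $E_1\to M_1$ be a Riemannian or Hermitian vector bundle, with scalar field $\mathbb F$ and an arbitrary connection $\nabla$, and let $D_1$ be a linear differential operator on $E_1$ with smooth coefficients. Its order is arbitrary and ellipticity is not assumed. We pull back the metric and the connection to $E_2:=p^*E_1$ and write $D_2$ for the lift of $D_1$. We regard $D_i$ as an operator in $L^2(E_i)$ with domain
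\[
\Dom(D_i):=\{\eta\in\Gamma_c(E_i) : a_i\nabla_n\eta+b_i\eta=0\text{ on }\partial M_i\},\qquad i=1,2.
\]
Here $\Gamma_c$ denotes smooth sections with compact support, $n$ is the inward unit normal, $a_1,b_1\colon\partial M_1\to\mathbb F$ are arbitrary functions, and $a_2,b_2$ are their lifts. If the boundary is empty, no condition is imposed.

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{main}
Let $p$ be infinite sheeted and amenable. If $D_1$ is essentially self-adjoint, then $\sigma(\overline D_1)\subset\sigma_{\ess}(D_2')$ for every self-adjoint extension $D_2'$ of $D_2$.
\end{theorem}

The same argument gives the companion result for Friedrichs extensions. We write $\lambda_0$ and $\lambda_0^{\ess}$ for the infima of the spectrum and of the essential spectrum.

\begin{theorem}[{\cite[Theorem 1.2]{P}}]\label{friedrichs}
Let $p$ be infinite sheeted and amenable. If $D_1$ and $D_2$ are symmetric and bounded from below, then their Friedrichs extensions satisfy $\lambda_0^{\ess}(D_2^{(F)})\le\lambda_0(D_1^{(F)})$.
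\end{theorem}

The only earlier proof that we know in this generality is the one in \cite{P}. It develops the method of \cite{BMP}, which is also the method presented in the later survey \cite[Section 4]{BP}. One extends the covering across the boundary, chooses a complete auxiliary metric, and builds a partition of unity on $M_2$ from large balls around the points of a fiber. The derivatives of the resulting cut-off functions are bounded uniformly, up to the order of the operator, and the fundamental domains in which the cut-off causes an error are counted. To reach the essential spectrum, one then distinguishes two cases according to the orbits of finitely generated subgroups of $\pi_1(M_1)$.

Our proof needs none of these steps. We cut the test section on $M_1$, before lifting it, into finitely many pieces supported in evenly covered sets. The lift of each piece is then multiplied by a function which is constant on each sheet. This commutes exactly with the operator, so no derivative has to be estimated. It remains to compute the inner product of two such lifts, which is done in formula (\ref{gram}) below. The essential spectrum is reached because an infinite set carries no non-zero constant $\ell^2$-function.

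Several ingredients come from earlier work. The use of F\o{}lner sets to truncate lifts is due to Brooks, and the adaptation of the construction to each test function is from \cite{BMP}. Cut-off functions with vanishing normal derivative are used in \cite{P} to preserve the boundary condition. Closest in spirit is the approach of Sunada \cite{S} and of Kobayashi, Ono and Sunada \cite{KOS} to Laplace and Schr\"odinger operators over a closed base. There, functions on a normal covering are viewed as sections of a flat bundle with fiber $\ell^2$, and spectra are compared by means of almost invariant vectors and weak containment. To our recollection, the idea of spreading such a vector over the base with a partition of unity belongs to that line of work, and we do not claim it. Our contribution is to put it in a form which uses only the locality of the operator and yields the above theorems with no further assumptions.

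Section \ref{prelim} collects the standard facts that we use. Section \ref{proofs} contains the construction and the proofs, including that of the version of Theorem \ref{main} for non-symmetric operators. The results of \cite{P} on deck transformations and on the converse problem rest on separate arguments and are not treated here.

\section{Preliminaries}\label{prelim}

Let $A$ be a closed operator in a separable Hilbert space over $\mathbb F$. A number $\lambda\in\mathbb F$ belongs to the \emph{approximate point spectrum} $\sigma_{\ap}(A)$ if $(A-\lambda)\xi_m\to0$ for some unit vectors $\xi_m\in\Dom(A)$. It belongs to the \emph{Weyl spectrum} $\sigma_W(A)$ if these vectors can be chosen to converge weakly to zero, which we write as $\xi_m\rightharpoonup0$. We use Weyl's criterion in the following form; see \cite{HS}.

\begin{proposition}\label{weyl}
For self-adjoint $A$, we have $\sigma(A)=\sigma_{\ap}(A)$ and $\sigma_{\ess}(A)=\sigma_W(A)$. The points of $\sigma(A)\smallsetminus\sigma_{\ess}(A)$ are the isolated eigenvalues of finite multiplicity.
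\end{proposition}

If $B$ is densely defined, symmetric and bounded from below, then its Friedrichs extension $B^{(F)}$ is self-adjoint, and by \cite[Theorem X.23]{RS},
\begin{equation}\label{bottom}
\lambda_0(B^{(F)})=\inf\{\langle B\eta,\eta\rangle : \eta\in\Dom(B),\ \|\eta\|=1\}.
\end{equation}

Fix $x\in M_1$ and put $X:=p^{-1}(x)$ and $G:=\pi_1(M_1,x)$. The countable group $G$ acts on $X$ from the right: $yg$ is the endpoint of the lift, starting at $y$, of a loop representing $g$. This action is transitive because $M_2$ is connected. The covering is \emph{amenable} if $\ell^\infty(X)$ has a $G$-invariant mean. As in \cite{P}, we start from F\o{}lner's criterion \cite{F}, which was extended to actions by Rosenblatt \cite[Theorems 4.4 and 4.9]{R}. Since $G$ is countable, it can be stated with sequences.

\begin{proposition}\label{folner}
The covering $p$ is amenable if and only if there are non-empty finite sets $F_k\subset X$ such that $\#(F_k\cap F_kg)/\#(F_k)\to1$ for every $g\in G$.
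\end{proposition}

\begin{lemma}\label{vectors}
If $p$ is infinite sheeted and amenable, then there are real, finitely supported unit vectors $v_k\in\ell^2(X)$ such that $v_k\rightharpoonup0$ and
\begin{equation}\label{invariant}
\sum_{y\in X}v_k(y)\,v_k(yg)\to1\qquad\text{for every }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Take $v_k:=\#(F_k)^{-1/2}\,\mathbf 1_{F_k}$. The sum in (\ref{invariant}) equals $\#(F_k\cap F_kg^{-1})/\#(F_k)$, which tends to $1$. Equivalently, $\|v_k(\,\cdot\,g)-v_k\|\to0$. Hence every weak limit of a subsequence of $(v_k)$ is $G$-invariant. Such a limit is constant by transitivity, and so it vanishes, since $X$ is infinite. As $(v_k)$ is bounded, it follows that $v_k\rightharpoonup0$.
\end{proof}

\section{Spectra under amenable coverings}\label{proofs}

The operator $D_1$ is always closable, because the domain of its adjoint contains the smooth sections compactly supported in the interior of $M_1$. We obtain Theorem \ref{main} from the following statement, in which no symmetry is assumed.

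\begin{theorem}[{\cite[Theorem 4.1]{P}}]\label{general}
Let $p$ be infinite sheeted and amenable. Then $\sigma_{\ap}(\overline D_1)\subset\sigma_W(D_2')$ for every closed extension $D_2'$ of $D_2$.
\end{theorem}

\subsection{Partition of unity on the base}

\begin{lemma}\label{split}
Every $\eta\in\Dom(D_1)$ is a finite sum of sections $\eta_j\in\Dom(D_1)$, each supported in a connected, evenly covered open set $U_j\subset M_1$.
\end{lemma}

\begin{proof}
Let $z\in M_1$ and let $U$ be a connected, evenly covered open neighborhood of $z$. There is $\psi\in C_c^\infty(U)$ with $\psi=1$ near $z$ and $n(\psi)=0$ on $\partial M_1$. Indeed, if $z$ is an interior point, choose the support away from the boundary. Otherwise, use boundary normal coordinates $(q,t)\mapsto\exp_q(tn)$ near $z$ and put $\psi(q,t):=f(q)h(t)$, where $f$ and $h$ are smooth, have small supports, and equal $1$ near $z$ and near $0$, respectively.

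By compactness, there are finitely many such functions $\psi_j\in C_c^\infty(U_j)$ such that at each point of $\supp\eta$ at least one of them equals $1$. Put $\varphi_j:=\psi_j\prod_{i<j}(1-\psi_i)$ and $\eta_j:=\varphi_j\eta$. Then $\sum_j\varphi_j=1-\prod_j(1-\psi_j)=1$ on $\supp\eta$, so $\eta=\sum_j\eta_j$. On $\partial M_1$ we have $n(\varphi_j)=0$, and therefore
\[
a_1\nabla_n\eta_j+b_1\eta_j=\varphi_j\,(a_1\nabla_n\eta+b_1\eta)=0.\qedhere
\]
\end{proof}

\subsection{Copying to the sheets}

\begin{proposition}\label{transfer}
Let $p$ be infinite sheeted and amenable. For every $\eta\in\Dom(D_1)$, there are $\zeta_k\in\Dom(D_2)$ such that $\zeta_k\rightharpoonup0$ in $L^2(E_2)$ and
\begin{equation}\label{limits}
\langle D_2^r\zeta_k,D_2^s\zeta_k\rangle\to\langle D_1^r\eta,D_1^s\eta\rangle\qquad\text{for }r,s\in\{0,1\}.
\end{equation}
In particular, $\|\zeta_k\|\to\|\eta\|$ and $\|(D_2-\lambda)\zeta_k\|\to\|(D_1-\lambda)\eta\|$ for every $\lambda\in\mathbb F$.
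\end{proposition}

\begin{proof}
Take $v_k$ from Lemma \ref{vectors}, and $\eta_j$ and $U_j$ from Lemma \ref{split}. For each $j$, choose a path $c_j$ from $x$ to a point of $U_j$. For $y\in X$, let $U_j^y$ be the sheet over $U_j$ in which the lift of $c_j$ starting at $y$ ends. This labels the sheets over $U_j$ bijectively by $X$. For $\alpha\in\Gamma_c(E_1)$ supported in $U_j$, define
\[
T_{j,k}\alpha:=\sum_{y\in X}v_k(y)\,\mathbf 1_{U_j^y}\,p^*\alpha .
\]
This is a finite linear combination of copies of $\alpha$, each compactly supported in one sheet. Hence it lies in $\Gamma_c(E_2)$, it lies in $\Dom(D_2)$ if $\alpha\in\Dom(D_1)$, and
\begin{equation}\label{commute}
D_2T_{j,k}\alpha=T_{j,k}D_1\alpha .
\end{equation}
The copies are mutually orthogonal and have the same norm, so $v_k\rightharpoonup0$ implies $T_{j,k}\alpha\rightharpoonup0$ as $k\to\infty$.

Now let $\alpha,\beta\in\Gamma_c(E_1)$ be supported in $U_i$ and $U_j$, respectively. For $z\in U_i\cap U_j$, let $g_z\in G$ be the class of a loop which follows $c_i$, runs within $U_i$ to $z$, runs within $U_j$ to the endpoint of $c_j$, and returns along $c_j$. Lifting this loop shows that, for every $y\in X$, the point of $U_i^y$ above $z$ lies in $U_j^{yg_z}$. We integrate over $M_2$ by first summing over the fibers of $p$, and obtain
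\begin{equation}\label{gram}
\langle T_{i,k}\alpha,T_{j,k}\beta\rangle
=\int_{U_i\cap U_j}\Big(\sum_{y\in X}v_k(y)\,v_k(yg_z)\Big)\langle\alpha(z),\beta(z)\rangle\,dz .
\end{equation}
The integrand is continuous, being the fiberwise sum of a compactly supported continuous function. The factor in parentheses has absolute value at most $1$ by the Cauchy--Schwarz inequality, and it tends to $1$ for each $z$ by (\ref{invariant}). Dominated convergence gives
\begin{equation}\label{isometry}
\langle T_{i,k}\alpha,T_{j,k}\beta\rangle\to\langle\alpha,\beta\rangle .
\end{equation}

Put $\zeta_k:=\sum_jT_{j,k}\eta_j\in\Dom(D_2)$. Then $\zeta_k\rightharpoonup0$, and by (\ref{commute}) and (\ref{isometry}),
\begin{align*}
\langle D_2^r\zeta_k,D_2^s\zeta_k\rangle
&=\sum_{i,j}\langle T_{i,k}D_1^r\eta_i,T_{j,k}D_1^s\eta_j\rangle\\
&\to\sum_{i,j}\langle D_1^r\eta_i,D_1^s\eta_j\rangle
=\langle D_1^r\eta,D_1^s\eta\rangle .
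\end{align*}
The last assertion follows by expanding the squared norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\lambda\in\sigma_{\ap}(\overline D_1)$ and let $(e_l)$ be an orthonormal basis of $L^2(E_2)$. Fix $m\in\mathbb N$. Since $\Dom(D_1)$ is dense in $\Dom(\overline D_1)$ for the graph norm, there is a unit vector $\eta\in\Dom(D_1)$ with $\|(D_1-\lambda)\eta\|<1/m$. Take $\zeta_k$ from Proposition \ref{transfer}. For $k$ large enough, the unit vector $\xi_m:=\zeta_k/\|\zeta_k\|\in\Dom(D_2)$ satisfies
\[
\|(D_2-\lambda)\xi_m\|<1/m\qquad\text{and}\qquad|\langle\xi_m,e_l\rangle|<1/m\quad\text{for }l\le m .
\]
Thus $(D_2'-\lambda)\xi_m\to0$ and $\xi_m\rightharpoonup0$, that is, $\lambda\in\sigma_W(D_2')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{weyl} and Theorem \ref{general},
\[
\sigma(\overline D_1)=\sigma_{\ap}(\overline D_1)\subset\sigma_W(D_2')=\sigma_{\ess}(D_2').\qedhere
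\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{friedrichs}]
Put $A:=D_2^{(F)}$ and let $\mu<\lambda_0^{\ess}(A)$ be real. The set $\sigma(A)\cap(-\infty,\mu]$ is compact and consists of isolated eigenvalues of finite multiplicity, so its spectral projection $P$ has finite rank. Let $\eta\in\Dom(D_1)$ be a unit vector and take $\zeta_k$ from Proposition \ref{transfer}. By the spectral theorem,
\[
\langle D_2\zeta_k,\zeta_k\rangle\ge\lambda_0(A)\|P\zeta_k\|^2+\mu\big(\|\zeta_k\|^2-\|P\zeta_k\|^2\big).
\]
Since $\zeta_k\rightharpoonup0$, we have $P\zeta_k\to0$, and (\ref{limits}) yields $\langle D_1\eta,\eta\rangle\ge\mu$. Hence $\lambda_0(D_1^{(F)})\ge\mu$ by (\ref{bottom}). As $\mu<\lambda_0^{\ess}(A)$ was arbitrary, the theorem follows.
\end{proof}

We close with two comparisons with \cite{P}, which are not needed for the proofs.

\begin{remark}
The cardinalities $\#(F_k)$ need not tend to infinity. For example, the singletons $F_k=\{k\}$ form a F\o{}lner sequence for the group of finitely supported permutations of $\mathbb N$. Actions of this kind are the reason for the case distinction in \cite[Lemma 4.8 and Proposition 4.10]{P}. Lemma \ref{vectors} covers them together with all others.
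\end{remark}

\begin{remark}
The sections constructed in \cite[Proposition 4.12]{P} are supported in $p^{-1}(\supp\eta)$ and avoid a given compact set $K\subset M_2$. Our $\zeta_k$ have the first property, and the second can be arranged. By compactness, the set $Y$ of those $y\in X$ for which $K$ meets $U_j^y\cap p^{-1}(\supp\eta_j)$ for some $j$ is finite. Since $\#(F_k\cap Y)/\#(F_k)=\sum_{y\in Y}v_k(y)^2\to0$, the sets $F_k\smallsetminus Y$, for large $k$, again form a F\o{}lner sequence, and we may use them in place of $F_k$.
\end{remark}

\end{document}
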